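# SHARP CONSTANTS FOR FREE GROUPS GENERATED BY DEHN TWISTS

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that Dehn twists about curves whose pairwise intersection numbers lie between $m\ge1$ and $(m-1)^2/4$ generate a free group. For all large $m$ this becomes false if $(m-1)^2/4$ is replaced by $m^2/4$. For every $n$ we also find the best asymptotic constant in the corresponding criterion for $n$-th powers of twists.

## §0. Introduction

Let $S$ be an oriented surface of finite type, possibly with punctures. A *curve* is an essential simple closed curve on $S$, usually taken up to isotopy. We write $D_a$ for the right-handed twist about $a$, $(a,b)$ for the geometric intersection number, and $\mathbb F_h$ for the free group of rank $h$. Given $h\ge3$ pairwise intersecting curves $a_1,\dots,a_h$, put
$$m=\min_{i\ne j}(a_i,a_j),\qquad M=\max_{i\ne j}(a_i,a_j),\qquad M_0=\max_{i,j,k\text{ distinct}}\frac{(a_i,a_k)}{(a_i,a_j)(a_j,a_k)}.$$
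Let $\Gamma_n=\langle D_{a_1}^n,\dots,D_{a_h}^n\rangle$ and $\Gamma=\Gamma_1$. We ask which values of these numbers force $\Gamma_n\cong\mathbb F_h$.

Two twists generate $\mathbb F_2$ exactly when their curves meet at least twice [Is], [HT1]. For $h\ge3$ no lower bound on $m$ suffices by itself, since $a_3$ may be $D_{a_1}(a_2)$. Hamidi-Tehrani proved that $\Gamma\cong\mathbb F_h$ if $M\le m^2/6$, and more generally that $\Gamma_n\cong\mathbb F_h$ if $M_0\le n/6$ ([HT1, Theorems 0.1, 3.2, 3.3]; see also [HT2, §7]). We know of no later improvement of these constants on general surfaces. On the torus, Kolay [Kol] showed that $M_0\le n/2$ suffices when $n\ne2$. Other criteria are due to Humphries [Hu]; see [MDY] for a recent account. High powers of twists generate right-angled Artin groups [Kob], and Seo [Se] and Runnels [R] bound the necessary power in terms of $M$.

It turns out that the right constant is $1/4$.

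**Theorem 0.1.**

1. *If $M\le (m-1)^2/4$, then $\Gamma\cong\mathbb F_h$.*
2. *For every sufficiently large $m$ there is a set of curves on a closed surface, with least intersection number $m$ and*
$$M\le \frac{m^2-m}{4}+141\sqrt m<\frac{m^2}{4},$$
*for which $\Gamma$ contains $\mathbb Z^2$.*

See Theorems 2.2 and 4.3. Part (1) contains the criterion $M\le m^2/6$, because that inequality forces $m\ge6$. For a given large $M$, the two parts determine to within one how large $m$ has to be.

**Corollary 0.2.** *Let $m^*(M)$ be the least positive integer such that $\Gamma\cong\mathbb F_h$ whenever all $(a_i,a_j)$, $i\ne j$, lie between $m^*(M)$ and $M$. For all large $M$,*
$$\lfloor2\sqrt M\rfloor+1\le m^*(M)\le\lceil2\sqrt M\rceil+1.$$
*In particular $m^*(k^2)=2k+1$ for all large $k$.*

The upper bound is part (1), and the lower bound is part (2) with $m=\lfloor2\sqrt M\rfloor$.

Our second result replaces $n/6$ by the best possible asymptotic constant, for every $n$.

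**Theorem 0.3.** *Put $\theta_1=1/4$, and $\theta_n=n-1$ for $n\ge2$.*

1. *If $M_0\le\theta_n(1-7/m)$, then $\Gamma_n\cong\mathbb F_h$.*
2. *For every $n\ge1$ and every sufficiently large $m$ there is a set of curves, with least intersection number $m$ and $M_0\le\theta_n+1/m$, for which $\Gamma_n$ contains $\mathbb Z^2$.*

Part (1) is Theorem 3.2, and it improves on $n/6$ for all $n$ once $m>21$. Part (2) is Theorem 5.1 if $n\ge2$. If $n=1$ it follows from Theorem 0.1(2), since $M_0\le M/m^2$.

In our examples the number of curves and the genus grow with $m$. So the constants are optimal among criteria which, like those of [HT1], hold for all $h$ and all $S$. We do not determine the best constants for a fixed $h$ or a fixed surface. We also leave open the term of order $m$.

**Question 0.4.** *By Theorem 0.1, the least $M$ that allows a relation for a given $m$ lies between $m^2/4-m/2$ and $m^2/4-m/4+O(\sqrt m)$. What is its linear term?*

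In §1 we collect the facts we need about twists, ping-pong and curves made from arcs.

In §2 we prove Theorem 0.1(1). The tools are those of [HT1], with different ping-pong sets. The number $1/4$ arises as it does in the Golod–Shafarevich inequality [GS], and this analogy suggested our examples.

In §3 we prove Theorem 0.3(1) by counting lifts in the hyperbolic plane. Ping-pong sets that record how far one curve winds along another are familiar (see for example [R]). What we add is an asymptotically exact count.

§4 and §5 contain the examples for $n=1$ and for $n\ge2$.

## §1. Basics

We use the following inequality from [FLP]; see also [FM, Proposition 3.4].

**Lemma 1.1.** *For curves $a,b,x$ and any integer $n$,*
$$\big|(D_a^n(x),b)-|n|(x,a)(a,b)\big|\le(x,b).\quad\spadesuit$$

**Lemma 1.2** (Ping-pong). *Let a group generated by $g_1,\dots,g_h$ act on a set with subsets $N_1,\dots,N_h$. Suppose that $N_2\not\subset N_1$, and that $g_j^n(N_i)\subset N_j$ whenever $i\ne j$ and $n\ne0$. Then the group is free on $g_1,\dots,g_h$.*

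*Proof.* After conjugation by a high power of $g_1$, a non-empty reduced word begins and ends with powers of $g_1$. It then maps $N_2$ into $N_1$, so it is not the identity. ♠

Our examples are built by repeating one operation. Let $\Sigma$ be a compact connected oriented surface with boundary, and let $\alpha_1,\dots,\alpha_q$ be disjoint, directed, properly embedded arcs. For each $p$ modulo $q$, attach a narrow band from the end of $\alpha_p$ to the start of $\alpha_{p+1}$, keeping the surface oriented. The arcs and the cores of the bands form a simple closed curve $b$. We say that $b$ is obtained by *closing up* the arcs. A dot will denote algebraic intersection number.

**Lemma 1.3.** *Obtain $S$ by closing up $\alpha_1,\dots,\alpha_q$ to a curve $b$, attaching any number of further bands, and then gluing a one-holed torus to each boundary circle. Let $a\subset\Sigma$ be a simple closed curve. Then in $S$:*

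1. *$(a,b)\ge\sum_p|\alpha_p\cdot a|$;*
2. *if $a$ is disjoint from $b$, it is not isotopic to $b$.*

*Proof.* Each of the $q$ bands has a cocore which misses $a$, crosses $b$ once, and has its ends on the glued tori. Let $\Delta$ be a bigon or an annulus bounded by $a$ and $b$. Being planar, $\Delta$ misses the tori. A cocore therefore has both ends outside $\Delta$. It crosses $\partial\Delta$ at most once, so it misses $\Delta$. This rules out an annulus and proves (2).

It also shows that pushing $a$ across a bigon keeps $a$ off the cocores and the tori. Such a move preserves the algebraic intersection of $a$ with each of the $q$ segments into which the cocores cut $b$. Now (1) follows from the bigon criterion [FM, Proposition 1.7]. ♠

## §2. Groups generated by $h\ge3$ Dehn twists

Put $\rho=(m-1)/2$ and suppose that $M\le\rho^2$. Since $M\ge1$, we have $\rho>0$. Let $N_i$ be the set of curves $x$ for which there is a real number $U>0$ with
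$$(x,a_k)\le MU\quad\text{for all }k,\qquad\qquad (x,a_k)\ge\rho U\quad\text{for all }k\ne i.$$
Taking $U=1$ shows that $a_i\in N_i$. Clearly $a_k\notin N_i$ for $k\ne i$.

**Lemma 2.1.** *If $i\ne j$ and $n\ne0$, then $D_{a_j}^n(N_i)\subset N_j$.*

*Proof.* Let $x\in N_i$, with $U$ as above. Put $y=D_{a_j}^n(x)$ and $u=|n|(x,a_j)$, so that $u\ge\rho U$. By Lemma 1.1, $(y,a_k)\le M(U+u)$ for every $k$. For $k\ne j$ the same lemma gives
$$\begin{aligned}(y,a_k)&\ge mu-MU\\&\ge(2\rho+1)u-\rho^2U\\&=\rho(U+u)+(\rho+1)(u-\rho U)\\&\ge\rho(U+u).\end{aligned}$$
So $y\in N_j$, with $U+u$ in place of $U$. ♠

Lemmas 1.2 and 2.1 give

**Theorem 2.2.** *If $1\le m\le M\le(m-1)^2/4$, then $\Gamma$ is free on $D_{a_1},\dots,D_{a_h}$.* ♠

## §3. Groups generated by powers of twists

Give $S$ a complete hyperbolic metric of finite area. If $S$ is the closed torus we first puncture it, which changes neither the mapping class group nor the intersection numbers. For a curve $c$, a *$c$-line* is a lift to $\mathbb H^2$ of the geodesic representing $c$. Two such lines, of the same or of different curves, either coincide, or cross, or have disjoint closures.

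For curves $x,c,b$ with $(b,c)>0$, let $\ell(x;c,b)$ be the supremum, over all $x$-lines $X$ and $c$-lines $C$, of the number of $b$-lines crossing both $X$ and $C$. This measures how far $x$ runs along $c$. Notice that $\ell(c;c,b)=\infty$ and $\ell(b;c,b)=0$.

**Lemma 3.1.** *Let $a,b,c,x$ be curves with $(a,b)>0$ and $(b,c)>0$; we allow $a=c$. Let $n,g,g'$ be integers with $n\neq0$, $5\le g\le(b,c)+3$ and $g'\ge2$. If $\ell(x;c,b)\ge g$ and*
$$(a,c)<(g-4)\big(|n|(a,b)-g'+1\big),$$
*then $\ell(D_b^n(x);b,a)\ge g'$.*

*Proof.* Put $y=D_b^n(x)$ and suppose that $\ell(y;b,a)<g'$. Choose an $x$-line $X$ and a $c$-line $C$ with $g$ common crossing $b$-lines, and draw $C$ horizontally. Number the $b$-lines crossing $C$ from left to right as $B_i$, $i\in\mathbb Z$, so that $X$ crosses $B_1,\dots,B_g$. Let $p$ be the end of $X$ to the left of $B_1$, and $q$ the end to the right of $B_g$. For a line $L$ crossing $C$, write $L^+$ and $L^-$ for its upper and lower ends. Order the upper and the lower arc at infinity from left to right.

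Let $\Omega_i$ be the complementary region of the $b$-lines that is adjacent to $B_i$ and $B_{i+1}$. Let $f_i$ be the lift of $D_b^n$ which is the identity on $\Omega_i$ away from its boundary. It extends to the circle at infinity and fixes the ends of $B_i$ and $B_{i+1}$. We have $f_{i-1}=T_if_i$, where $T_i$ is a deck translation along $B_i$ through $|n|$ times the length of $b$. All the $T_i$ translate towards the same side of $C$. Reflecting the picture if necessary, we may assume that they translate upwards. The geodesic $Y_i$ from $f_i(p)$ to $f_i(q)$ is a $y$-line, and $Y_{i-1}=T_iY_i$.

Let $2\le i\le g-2$, and let $J$ be the arc at infinity to the right of $B_{i+2}$. It contains $q$, hence also $f_{i+1}(q)$. Therefore $f_i(q)\in T_{i+1}J$. Now $B_{i+2}$ and $T_{i+1}B_{i+2}$ are different boundary lines of $\Omega_{i+1}$. So $T_{i+1}J$ is disjoint from $J$, and lies between $B_{i+1}^+$ and $B_{i+2}^+$. The same argument applies to $f_i(p)=T_i^{-1}f_{i-1}(p)$. Thus $Y_i$ crosses $C$, and
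$$B_{i+1}^+<Y_i^+<B_{i+2}^+,\qquad B_{i-1}^-<Y_i^-<B_i^-.\tag{$*$}$$
In particular $Y_i$ crosses $B_i$ and $B_{i+1}$.

Fix $i$ with $3\le i\le g-2$. Both $Y_{i-1}$ and $Y_i$ cross $B_i$. Number the $a$-lines crossing $B_i$ upwards as $A_k$, $k\in\mathbb Z$. Then $T_iA_k=A_{k+\nu}$, where $\nu=|n|(a,b)$. The $A_k$ that meet $Y_i$ are consecutive, and their number $l$ is at most $g'-1$. (If $Y_i$ is itself an $a$-line, then $l=1\le g'-1$.)

Choose the numbering so that $A_k$ lies below $Y_i$ for $k\le0$ and above $Y_i$ for $k>l$. Applying $T_i$, we see that $A_k$ lies below $Y_{i-1}$ for $k\le\nu$. So each of $A_{l+1},\dots,A_\nu$ separates $Y_i$ from $Y_{i-1}$. Each of them therefore crosses $C$ and has its upper end between $Y_{i-1}^+$ and $Y_i^+$.

Now let $i$ vary. By $(*)$ we obtain at least $(g-4)(\nu-g'+1)$ different $a$-lines which cross $C$ and have upper ends between $B_3^+$ and $B_g^+$. Since $g-3\le(b,c)$, no two of them differ by a deck translation along $C$. Hence $(a,c)\ge(g-4)(\nu-g'+1)$, a contradiction. ♠

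**Theorem 3.2.** *Write $m_{ij}=(a_i,a_j)$. The group $\Gamma_n$ is free on $D_{a_1}^n,\dots,D_{a_h}^n$ in each of the following cases.*

1. *$n=1$, $m\ge5$, and $4m_{ik}<(m_{ij}-4)(m_{jk}-3)$ for all distinct $i,j,k$.*
2. *$n\ge2$, $m\ge3$, and $m_{ik}<(m_{ij}-1)\big((n-1)m_{jk}-2\big)$ for all distinct $i,j,k$.*

*In particular $\Gamma_n\cong\mathbb F_h$ if $M_0\le\theta_n(1-7/m)$.*

*Proof.* The inequalities also hold for $k=i$, since $m_{ii}=0$. Put $g_{ij}=\lceil m_{ij}/2\rceil+2$ in case (1), and $g_{ij}=m_{ij}+3$ in case (2). In both cases $5\le g_{ij}\le m_{ij}+3$, and
$$m_{ik}<(g_{ij}-4)(n\,m_{jk}-g_{jk}+1)\qquad\text{whenever } i\ne j \text{ and } k\ne j.$$
Define
$$N_i=\{x\mid \ell(x;a_i,a_k)\ge g_{ik}\text{ for all }k\ne i\}.$$
Then $a_2\in N_2\setminus N_1$. Apply Lemma 3.1 with $c=a_i$, $b=a_j$ and $a=a_k$. It shows that every non-zero power of $D_{a_j}^n$ maps $N_i$ into $N_j$ for $i\neq j$. So Lemma 1.2 applies.

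Finally, $M_0\le\theta_n(1-7/m)$ forces $m\ge8$. It implies (1) or (2), because $(1-4/m)(1-3/m)$ and $(1-1/m)(1-2/m)$ both exceed $1-7/m$. ♠

## §4. Example: A relation with $M<m^2/4$

Fix a large $m$. We construct surfaces $\Sigma_0\subset\Sigma_1\subset\dots\subset\Sigma_N$ and curves $a_0,\dots,a_N$. Here $\Sigma_0$ is an annulus with core $a_0$, and $\Sigma_{j+1}$ and $a_{j+1}$ are obtained by closing up arcs in $\Sigma_j$. The surface $S$ is $\Sigma_N$ with a one-holed torus glued to each boundary circle. Put
$$x_0=a_0,\qquad x_j=D_{a_j}(x_{j-1}).$$
The aim is to make $a_N$ disjoint from $x_{N-1}$.

The idea is as follows. Suppose that $x_{j-1}$ meets $a_j$ only along a segment which crosses $a_{j-1}$ just $s$ times. An arc which crosses $a_j$ diagonally along this segment misses $x_j$. Form $a_{j+1}$ from $m-s+1$ such arcs and $s-1$ short arcs across $a_j$. This lowers $s$ by one, at the price of $s(m-s+1)\le(m+1)^2/4$ crossings with $a_{j-1}$. Two refinements, the cutting chord and the short diagonals, reduce the price when $s$ is near $m/2$. Some spare arcs make distant curves intersect.

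**Costs.** In this section curves are actual curves rather than isotopy classes. A path has *cost at most* $\sum c_ia_i$, a formal sum, if for each $i$ it can be homotoped with fixed ends so as to cross $a_i$ at most $c_i$ times. The homotopy may depend on $i$. Costs add under concatenation. At stage $j$, costs refer only to $a_0,\dots,a_{j-1}$. We write $\iota(i)$ for the coefficient of $a_i$ in a formal sum $\iota$.

**Stages.** Stage $j\ge1$ consists of $\Sigma_j$, the curves $a_0,\dots,a_j$, and the following data:

- a representative of $x_{j-1}$;
- an integer $s_j\ge1$, and a formal sum $\iota_j$ of the curves $a_0,\dots,a_{j-2}$;
- a finite set of disjoint properly embedded arcs, called *spares*;
- an embedded rectangle $R_j\subset\Sigma_j$, drawn in the plane with the orientation of $\Sigma_j$.

A *gate* is an interval contained in $\partial R_j\cap\partial\Sigma_j$. We require:

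**(A)** $a_j\cap R_j$ is the horizontal midline, directed to the right. The curve $x_{j-1}$ meets $R_j$ in straight chords from bottom to top, and meets $a_j$ only in $R_j$. The spares miss $R_j$, $a_j$ and $x_{j-1}$.

**(B)** From left to right, the top of $R_j$ contains gates $P_0,P_1,\dots,P_{s_j},P_*,P_\infty$, and the bottom contains gates $Q_0,Q_\infty$. The corners lie in $P_0,P_\infty,Q_0,Q_\infty$. The chords of $x_{j-1}$ have their upper ends to the left of $P_*$.

**(C)** The vertical sides have cost $0$. For $1\le p\le s_j$, the part of the top from $P_{p-1}$ to $P_p$ has cost at most $a_{j-1}$. Its algebraic intersection with $a_{j-1}$ is $\pm1$, with a sign independent of $p$. The part of the top from $P_{s_j}$ to $P_*$ has cost at most $\iota_j$.

Stage $j\ge2$ will be produced by a step with parameters $(s_j,e_j,b_j)$. Some stages have one more gate.

**(D)** If $j\ge3$, $b_j=0$ and $e_{j-1}\ne*$, then the bottom contains a gate $Q_*$ between $Q_0$ and $Q_\infty$, to the left of the lower ends of all chords of $x_{j-1}$. A chord from $Q_*$ to $P_1$ has cost at most
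$$\chi_j=(s_{j-1}+1)a_{j-2}+e_{j-1}a_{j-3}.$$

For stage 1, take $m$ parallel arcs across the annulus $\Sigma_0$, all directed the same way, and close them up to form $a_1$. Let $R_1$ be a neighborhood of $a_1$ containing the bands in their full width, with a short piece of the last band removed. The sides of the bands supply the gates. We take $s_1=m$, $\iota_1=0$, and no spares.

**The step.** Given stage $j$, choose parameters $(s_{j+1},e_{j+1},b_{j+1})=(s',e,b)$ with
$$s',b\ge0,\qquad e\in\{0,1,\dots,s_j,*\},\qquad m-1-s'-b\ge6.$$
We require $b=0$ unless (D) supplies the gate $Q_*$. Draw the following disjoint straight chords in $R_j$, from left to right, all directed downwards:

- one *cutting chord* from $P_e$ to $Q_0$;
- $m-1-s'-b$ *long diagonals* from $P_*$ to $Q_0$, and next to them a supply of further such chords, enough for all later steps, which are added to the spares;
- $b$ *short diagonals* from $P_*$ to $Q_*$;
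- $s'$ *verticals* $v_1,\dots,v_{s'}$ from $P_\infty$ to $Q_\infty$.

Obtain $\Sigma_{j+1}$ and $a_{j+1}$ by closing up, in this order, $v_1,\dots,v_{s'}$, the cutting chord, the long and short diagonals, and six spares from each of $R_1,\dots,R_{j-1}$. The spares so used are removed from the supply.

**Lemma 4.1.**

1. *If $s'=0$ and $e=*$, then $x_j$ has a representative in $\Sigma_j$ disjoint from $a_{j+1}$.*
2. *If $s'\ge1$, the step produces a stage $j+1$, with*
$$\iota_{j+1}=\iota_j+(s_j-e)a_{j-1}\ \text{ if }e\ne*,\qquad\qquad \iota_{j+1}=0\ \text{ if }e=*.$$

*Proof.* Let $u$ be the number of chords of $x_{j-1}$ in $R_j$. Represent $x_j$ in the usual way: take $u$ parallel copies of $a_j$, and resolve their crossings with $x_{j-1}$ by turning right from $x_{j-1}$.

Inside $R_j$ this leaves two families of $u$ chords, which we may take to be straight. The first joins the left side to points of the top to the left of $P_*$. The second joins the right side to points of the bottom, which are to the right of $Q_*$ if that gate is present. So $x_j$ misses all the diagonals and all the spares. The second family crosses every vertical and misses the cutting chord. A chord of the first family misses the verticals, and crosses the cutting chord exactly when it ends to the right of $P_e$. This proves (1).

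For (2), define two quadrilaterals in $R_j$. The quadrilateral $U$ extends from just to the right of all the diagonals and new spares to just to the right of $v_1$. The quadrilateral $V$ extends from just to the left of the cutting chord to just to the left of all the diagonals and new spares. Let $R_{j+1}$ be the union of

- $U$, thin strips around $v_2,\dots,v_{s'}$, and $V$;
- the $s'$ bands that join these pieces in order;
- the last half of the band entering $v_1$, and the first half of the band leaving the cutting chord.

This is a disc meeting $a_{j+1}$ in one arc, which is its midline. Its vertical sides are cocores of new bands, so they have cost $0$. The unused spares miss $R_{j+1}$, $a_{j+1}$ and $x_j$.

We mark the new gates by primes. The top of $R_{j+1}$ is on the left hand of $a_{j+1}$, so it lies to the right of the downward chords in the picture of $R_j$. It runs through the following, in order:

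- a side $P'_0$ of the initial half band;
- for $p=1,\dots,s'$, a chord parallel to $v_p$, followed by a side $P'_p$ of the next band;
- the top of $R_j$ from $P_e$ to $P_*$, where we choose $P'_*\subset P_*$;
- the right side of $V$, and a side $P'_\infty$ of the final half band.

The bottom of $R_{j+1}$ starts with a side $Q'_0$ of the initial half band. It follows the top of $R_j$ back from $P_\infty$ to $P_*$, goes down the left side of $U$, and runs along the bottom of $R_j$ to $Q_\infty$. It then follows the remaining sides of the bands and strips and the left side of $V$, and ends with a side $Q'_\infty$ of the final half band.

In $U$, the arcs of $x_j$ join the bottom of $R_j$ to the right side of $U$. In the strips they go straight across. In $V$ they join the left side of $V$ to the top of $R_j$ between $P_e$ and $P_*$. So each of them joins the bottom of $R_{j+1}$ to its top, crosses the midline once, and ends before $P'_*$. These arcs account for all of $x_j\cap a_{j+1}$. This gives (A) and (B), in suitable coordinates on $R_{j+1}$.

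Each vertical crosses $a_j$ once, downwards, and is parallel to the right side of $R_j$. The top of $R_j$ misses $a_j$. So (C) at stage $j$ gives (C) at stage $j+1$, with the stated $\iota_{j+1}$.

Finally suppose that $j\ge2$, $b=0$ and $e_j\ne*$. Then the left side of $U$ ends in $Q_0$, and we choose $Q'_*\subset Q_0\cap U$. Along the bottom of $R_{j+1}$ this gate precedes all the ends of $x_j$. A chord from $Q'_*$ to $P'_1$ is homotopic to a path which follows the bottom of $R_j$ and then crosses a new band. This path misses $a_j$. On the earlier curves it costs no more than the midline of $R_j$.

Outside the bands, that midline consists of $s_j$ verticals and one cutting chord of $R_{j-1}$. Each of these crosses $a_{j-1}$ once, and the cutting chord has the further cost $e_ja_{j-2}$. The total is $\chi_{j+1}$, which gives (D). ♠

**Lemma 4.2.** *Put $t=m-s_{j+1}$, and count the value $e_{j+1}=*$ as $s_j$. In $S$ we have $(a_0,a_1)=m$, and for $j\ge1$:*

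1. *$(a_j,a_{j+1})=m$, and $(a_{k-1},a_{j+1})\ge6s_k$ for $1\le k\le j$;*
2. *$(a_{j-1},a_{j+1})\le(t-1)s_j+e_{j+1}-b_{j+1}+6$;*
3. *for $i\le j-2$,*
$$(a_i,a_{j+1})\le t\,\iota_j(i)+b_{j+1}\chi_j(i)+6\Big(1+m+\sum_k\iota_k(i)\Big),$$
*where the middle term is absent if $b_{j+1}=0$.*

*Proof.* Consecutive curves cross exactly $m$ times, always in the same direction. For each $k\le j$, the curve $a_{j+1}$ contains at least six long diagonals or spares of $R_k$. By (C), each has algebraic intersection $\pm s_k$ with $a_{k-1}$. So Lemma 1.3 gives (1).

By (C) and (D), the chords drawn in $R_j$ have the following costs on $a_0,\dots,a_{j-1}$.

| Chord | Cost at most |
|---|---|
| vertical | $0$ |
| cutting chord with $e\ne*$ | $e\,a_{j-1}$ |
| long diagonal, or cutting chord with $e=*$ | $s_ja_{j-1}+\iota_j$ |
| short diagonal | $(s_j-1)a_{j-1}+\iota_j+\chi_j$ |

A spare from $R_k$, where $k\le j-1$, misses $a_{k+1},\dots,a_j$ and crosses $a_k$ once. On the earlier curves it costs at most $s_ka_{k-1}+\iota_k$. Adding up gives (2) and (3), since geometric intersection numbers are minima over free homotopy classes. ♠

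**Theorem 4.3.** *For every sufficiently large $m$ the steps can be chosen so that $a_0,\dots,a_N$ have least intersection number $m$, greatest intersection number at most $(m^2-m)/4+141\sqrt m$, and $\langle D_{a_0},\dots,D_{a_N}\rangle$ contains $\mathbb Z^2$.*

*Proof.* Put $r=\lceil\sqrt m\,\rceil$, $B=\lfloor m/4\rfloor$ and $F=140r$. Starting from $s_1=m$, choose the steps according to the current value $s=s_j$.

| Type | Range of $s$ | Parameters $(s',e,b)$ |
|---|---|---|
| I | $s>m/2+r$ | $(\min\{s-1,m-7\},\ s,\ 0)$ |
| IIa, then IIb | $m/2-r\le s\le m/2+r$ | $(s,\ B+F,\ 0)$, then $(s-1,\ F,\ B)$ |
| III | $m/5<s<m/2-r$ | $(s-1,\ *,\ 0)$ |
| last | $s=\lfloor m/5\rfloor$ | $(0,\ *,\ 0)$ |

For large $m$ these parameters are admissible. In particular, a step IIb follows a step IIa, which follows a step I or IIb, so (D) supplies the gate $Q_*$ when it is needed.

By Lemma 4.1(1) the last curve $a_N$ is disjoint from $x_{N-1}$, and by Lemma 1.3(2) it is not isotopic to $x_{N-1}$. The twists about these two curves generate $\mathbb Z^2$. Both lie in the group, since $D_{x_{N-1}}$ is the conjugate of $D_{a_0}$ by $D_{a_{N-1}}\cdots D_{a_1}$. By Lemma 4.2(1) the least intersection number is $m$, because $6\lfloor m/5\rfloor\ge m$. It remains to prove the upper bound.

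*Indices differing by two.* Consider the number $(t-1)s+e-b$ of Lemma 4.2(2). It is $7m$ at the first step and at most $m^2/5$ at the last. At the other steps of types I and III we have $|s-(m+1)/2|\ge r$, and the number is
$$s(m+1-s)\le\frac{(m+1)^2}4-r^2\le\frac{(m-1)^2}4.$$
At steps IIa and IIb it is, respectively,
$$s(m-1-s)+B+F\le\frac{(m-1)^2}4+B+F,\qquad s(m-s)+F-B\le\frac{m^2}4-B+F.$$
So in every case
$$(a_{j-1},a_{j+1})\le\frac{m^2-m}4+F+7\le\frac{m^2-m}4+141\sqrt m.$$

*Indices differing by more than two.* By Lemma 4.1(2), each $\iota_k(i)$ is either $0$ or $s_{i+1}-e_{i+2}$. Moreover $\iota_k=0$ unless stage $k$ was produced by a step IIa or IIb, and there are at most $4r+2$ such steps. So the last term in Lemma 4.2(3) is at most
$$6\big(1+m+(4r+2)m\big)\le30mr.$$

Put $Z=t\,\iota_j(i)+b_{j+1}\chi_j(i)$ and $w=m/2+2r$. We have $Z=0$ unless $a_{j+1}$ comes from a step IIa or IIb, or from the first step III. In those cases $t\le w$. If $b_{j+1}\ne0$, then both coefficients of $\chi_j$ are at most $w$. Now distinguish cases by the step that produced $a_{i+2}$.

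- If it has type I or III, then $\iota_j(i)=0$, so $Z\le Bw$.
- If it has type IIa, then $\iota_j(i)\le w-B-F$, so $Z\le w(w-B-F)+Bw=w^2-wF$.
- If it has type IIb, then $\iota_j(i)\le w-F$. If also $b_{j+1}\ne0$, then $a_j$ comes from a step IIa, so $i\ne j-2$, and $\chi_j(i)$ is $0$ or $e_{i+2}=F$. Thus $Z\le w(w-F)+BF$.

In all three cases, for large $m$,
$$Z\le w^2-\frac{mF}4\le\frac{m^2}4+3mr-35mr.$$
Therefore $(a_i,a_{j+1})\le m^2/4-2mr<(m^2-m)/4$. ♠

## §5. Example: Relations between $n$-th powers

For $n\ge2$ a simpler construction suffices, and it works for every $m$.

**Theorem 5.1.** *Let $n\ge2$ and $m\ge1$, and put $\theta=n-1+1/m$. There are $m+2$ curves on a closed surface, with least intersection number $m$ and $M_0\le\theta$, for which $\Gamma_n$ contains $\mathbb Z^2$.*

*Proof.* Start with $a_0$ and $a_1$ as in §4. Put $x_0=a_0$, $x_j=D_{a_j}^n(x_{j-1})$ and $s_j=m+1-j$. We arrange that $a_j$ is obtained by closing up $m$ arcs in $\Sigma_{j-1}$, each crossing $a_{j-1}$ once from right to left, and that $x_{j-1}$ meets only the first $s_j$ of them. This holds for $j=1$, with $a_0$ suitably directed.

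Suppose it holds for some $j\le m$. Cut $a_j$ at a point of the band before the first arc and at a point of the band after the $s_j$-th arc. (For $j=1$ these are two points of the same band.) This writes $a_j=\mu_j\nu_j$, where the path $\mu_j$ contains the first $s_j$ arcs and the path $\nu_j$ misses $x_{j-1}$. Let $A$ be an annular neighborhood of $a_j$ which contains the new bands in their full width and is thin elsewhere.

Consider arcs across $A$ which start on $\partial\Sigma_j$ to the right of the initial point of $\mu_j$, and end on $\partial\Sigma_j$ to the left of its final point. Let $\tau$ be such an arc spiralling along $(\mu_j\nu_j)^{n-1}\mu_j$, and let $\sigma$ be one spiralling along $(\mu_j\nu_j)^{n-2}\mu_j$. The arc $D_{a_j}^{-n}(\tau)$ runs backwards along $\nu_j$ and misses $x_{j-1}$. Hence $\tau$ misses $x_j$. Cutting $A$ along $\tau$ gives a rectangle in which $\sigma$ is a diagonal, so parallel copies of $\sigma$ and $\tau$ can be drawn disjointly.

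Form $a_{j+1}$ by closing up $s_j-1$ copies of $\sigma$ followed by $m-s_j+1$ copies of $\tau$. This completes the induction. Since $s_{m+1}=0$, the curve $a_{m+1}$ misses $x_m$. Glue a one-holed torus to each boundary circle of $\Sigma_{m+1}$. As in Theorem 4.3, $\Gamma_n$ contains $\mathbb Z^2$.

Outside its new bands, $a_{j+1}$ runs forwards along $a_j$. By induction every curve crosses each earlier curve only from right to left. So geometric intersection numbers are simply numbers of crossings, and we choose signs so that $\alpha\cdot a_i$ counts the crossings of a later path $\alpha$ with $a_i$.

Let $i<j\le m$ and put $K=(a_i,a_j)$. The arcs $\sigma,\tau$ used for $a_{j+1}$ satisfy
$$\sigma\cdot a_i=(n-2)K+\mu_j\cdot a_i,\qquad \tau\cdot a_i=\sigma\cdot a_i+K,\qquad\sigma\cdot a_j=\tau\cdot a_j=1.$$
We also have
$$1\le\mu_j\cdot a_i\le\frac{s_j}{m}K.$$
This is clear for $i=j-1$. For $i<j-1$ it follows by induction from the preceding formulas, since $\mu_j$ contains those $s_j$ of the $m$ arcs of $a_j$ which cross $a_i$ least often. Consequently $\sigma\cdot a_i\le(n-1)K$, and
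$$(a_i,a_{j+1})=m\big((n-1)K+\mu_j\cdot a_i\big)-(s_j-1)K\le\big(m(n-1)+1\big)K=\theta Km.$$
So the inequalities
$$\alpha\cdot a_j\le\alpha\cdot a_i\le\theta K\,(\alpha\cdot a_j)$$
hold for $\alpha=a_{j+1}$ and for $\alpha=\mu_{j+1}$. Every later curve runs along copies of these two paths and through new bands, so they hold for $\alpha=a_l$ whenever $l>j$. Also $(a_i,a_{j+1})\ge\tau\cdot a_i\ge(a_i,a_j)$. Altogether, for $i<j<l$,
$$\max\{(a_i,a_j),(a_j,a_l)\}\le(a_i,a_l)\le\theta\,(a_i,a_j)(a_j,a_l).$$
The first inequality shows that the least intersection number is $m$. It also shows that the largest of the three ratios of a triple is the one with $(a_i,a_l)$ in the numerator. The second inequality then gives $M_0\le\theta$. ♠
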